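# Tautological points from rational surfaces without positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pandharipande and Schmitt proved that a pointed curve of positive anticanonical degree on a rational surface determines a tautological 0-cycle on the moduli space of curves, provided the number of markings is at most the Gromov–Witten virtual dimension. They asked whether positivity is needed. We prove that it is not, for all irreducible nodal curves on all rational surfaces. Moreover, whenever the virtual dimension is nonnegative, the bound on the markings can be raised to the actual dimension of the linear system. The main step computes the Gromov–Witten 0-cycle of a linear system of excess dimension. The Harbourne–Hirschowitz conjecture is not used.

## 1. Introduction

### 1.1. Tautological points

Let $\overline{\mathcal M}_{g,n}$ be the moduli space of stable pointed curves over $\mathbb C$, with $2g-2+n>0$. Chow groups have $\mathbb Q$-coefficients, and the class of a moduli point is normalized to have degree 1.

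The group $A_0(\overline{\mathcal M}_{g,n})$ can have infinite rank. Its tautological subgroup $R_0(\overline{\mathcal M}_{g,n})$ has rank 1 by a theorem of Graber and Vakil [GV]. A moduli point is *tautological* if its class lies in this subgroup. Pandharipande and Schmitt [PS] found two sources of such points: curves on rational surfaces and curves on $K3$ surfaces. Our subject is the first.

### 1.2. Curves on rational surfaces

Let $S$ be a nonsingular projective surface with canonical class $K$. For a divisor class $\gamma$, set
$$p(\gamma)=1+\tfrac12(\gamma^2+K\gamma),\qquad v(\gamma)=\tfrac12(\gamma^2-K\gamma).$$
Let $C\subset S$ be an irreducible nodal curve of class $\beta$ and arithmetic genus $g=p(\beta)$. Nonsingular curves count as nodal. Then
$$\operatorname{vdim}\overline{\mathcal M}_g(S,\beta)=v(\beta)=g-1-K\beta .$$
If $S$ is rational, Riemann–Roch gives
$$\dim|C|=v(\beta)+h^1(S,\mathcal O_S(C)).\tag{1.1}$$

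For rational $S$, Theorem 1.4 of [PS] shows that $[C,p_1,\dots,p_n]$ is tautological when
$$-K\beta>0\qquad\text{and}\qquad n\le v(\beta).$$
Section 3.2 of [PS] covers nodal curves and weakens positivity to the vanishing of $h^1(S,\mathcal O_S(C))$. Question 3.1 of [PS] asks whether $n\le v(\beta)$ alone suffices. We prove a stronger statement.

**Theorem 1.1.** *Let $C$ be an irreducible nodal curve of arithmetic genus $g$ on a nonsingular projective rational surface $S$, with $\operatorname{vdim}\overline{\mathcal M}_g(S,[C])\ge0$. Let $p_1,\dots,p_n$ be distinct nonsingular points of $C$. If*
$$n\le\dim|C|,$$
*then $[C,p_1,\dots,p_n]\in R_0(\overline{\mathcal M}_{g,n})$.*

By (1.1), the inequality $n\le v(\beta)$ implies both hypotheses. So the question has an affirmative answer in full. For unmarked curves, the numerical threshold drops from $C^2\ge 2g-1$ to
$$C^2\ge g-1 .$$
The bound $\dim|C|$ can exceed $v(\beta)$ by an arbitrary amount, and it cannot be replaced by $\dim|C|+1$. Both facts are explained in Section 5.2.

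### 1.3. The Gromov–Witten 0-cycle

Let $\epsilon:\overline{\mathcal M}_g(S,\beta)\to\overline{\mathcal M}_g$ be the forgetful morphism. The argument of [PS] identifies the moduli point with a Gromov–Witten cycle and then deforms $S$ to a toric surface.

When $h^1(S,\mathcal O_S(C))>0$, their proof of the identification does not apply. The linear system has excess dimension, $C$ need not deform with $S$, and maps with nonreduced image can contribute to the virtual class. The identification nevertheless holds.

**Theorem 1.2.** *Let $S$ be a nonsingular projective surface with $H^1(S,\mathcal O_S)=0$. Let $C\subset S$ be an irreducible nodal curve of class $\beta$ and arithmetic genus $g\ge2$, with $v(\beta)=0$. Then*
$$\epsilon_*[\overline{\mathcal M}_g(S,\beta)]^{\rm vir}=\mathsf{GW}_\beta\cdot[C]\ \in A_0(\overline{\mathcal M}_g),$$
*where $\mathsf{GW}_\beta$ is the degree of the virtual class.*

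We will represent the left side by stable limits of smoothings of members of $|C|$. These smoothings are abstract: they need not lie on $S$ or on a deformation of $S$. Their limits are controlled by our third result.

**Theorem 1.3.** *Let $C$ be an irreducible nodal curve of arithmetic genus $g\ge2$ on any nonsingular projective surface $S$. Let $D\in|C|$ be any member, possibly nonreduced. Let $\mathcal D\to\Delta$ be a flat proper family over a disc, with central fibre isomorphic to $D$ and all other fibres nonsingular and connected. Then the stable limit of $\mathcal D$ is joined to $[C]$ by a chain of rational curves in the coarse moduli space $\overline M_g$.*

### 1.4. Earlier work

The closest earlier result is the theorem of [PS] recalled above, and we use its reduction to toric surfaces unchanged. Later work on the questions of [PS] includes [CDGK], on Enriques surfaces.

Theorem 1.2 is guided by Taubes' theory [T], where a generic almost complex structure leaves only embedded curves in the class $\beta$. Lemma 2.2 is the standard index count from that theory. Pardon [P] obtains transversality in complex geometry by deforming a neighbourhood of each curve, in a way that depends on the curve. Section 4 uses a formal algebraic version of his idea, so as to retain rational equivalence. The toric base change in Section 3 follows the method of Abramovich and Karu [AK].

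### 1.5. Plan of the paper

Section 2 collects three lemmas. Theorem 1.3 is proven in Section 3, and Theorem 1.2 in Section 4. Rational surfaces are treated in Section 5.

## 2. Basic results about cycles and divisors

**Lemma 2.1.** *Let $\Sigma\subset\overline{\mathcal M}_{g,n}$ be closed and irreducible. If all points of a dense open subset of $\Sigma$ have class $z$, then all points of $\Sigma$ have class $z$.*

*Proof.* The points of class $z$ form a countable union of closed subsets, by [PS, Proposition 2.1]. Since $\mathbb C$ is uncountable, one of these subsets contains $\Sigma$. ∎

**Lemma 2.2.** *Let $\beta$ be nef with $\beta^2>0$ and $v(\beta)=0$. Suppose $\beta=\sum_{j=1}^k m_j\gamma_j$, where the $m_j$ are positive integers and the $\gamma_j$ are classes of nonzero effective divisors satisfying*
$$p(\gamma_j)\ge0,\qquad v(\gamma_j)\ge0,\qquad \gamma_i\gamma_j\ge0\quad(i\ne j).$$
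*Then $k=1$ and $m_1=1$.*

*Proof.* Put $a_j=(\beta-K)\gamma_j$, so that $\sum m_ja_j=2v(\beta)=0$. We have
$$\gamma_j^2=v(\gamma_j)+p(\gamma_j)-1\ge-1.$$
If $\gamma_j^2=-1$, then $v(\gamma_j)=0$ and $K\gamma_j=-1$, so $a_j\ge1$. Otherwise,
$$a_j=2v(\gamma_j)+(m_j-1)\gamma_j^2+\sum_{i\ne j}m_i\gamma_i\gamma_j$$
is a sum of nonnegative terms. Hence the first case never occurs, and all these terms vanish.

Since $\beta^2>0$, we may assume $\gamma_1^2>0$. Then $m_1=1$. Any other $\gamma_j$ would be orthogonal to $\gamma_1$ with nonnegative square, which the Hodge index theorem excludes. ∎

**Lemma 2.3.** *Let $V\to Q$ be a vector bundle of rank $r$ on a variety, and let $B\subset V$ be closed of dimension less than $r$. For every morphism $Y\to Q$ of finite type, the push-forward*
$$A_*(Y\times_QB)\to A_*(Y\times_QV)$$
*is zero.*

*Proof.* Let $W\subset Y\times_QB$ be a subvariety, and let $G\subset B$ be the closure of its image. It suffices to show $0^![W]=0$, where $0^!$ is the refined Gysin map of the zero section of $V$.

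By flattening [RG], there is a blow-up $G'\to G$ over which the strict transform $W'$ of $W$ is flat. The class $0^![G']$ has negative dimension and so vanishes. Gysin maps commute with flat pull-back and proper push-forward. Hence $0^![W']=0$, and then $0^![W]=0$. ∎

## 3. Stable limits

We prove Theorem 1.3. We may assume $D\ne C$, so $C\cap D$ is finite. Let $\varphi$ be a rational function with divisor $D-C$, and let $C_s$ be the associated pencil, with $C_0=D$ and $C_\infty=C$. All but finitely many $C_s$ are irreducible and nodal.

The deformations $C_s$ and $\mathcal D_t$ of $D$ need not extend to a family over the $(s,t)$-plane. They do extend locally on $D$. We will see that, after modification, the local families glue over the boundary of a toric surface.

Throughout this section, we work analytically and shrink all spaces around $D$ when necessary.

### 3.1. An ambient threefold

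Choose affine open sets $S_1,S_2\subset S$ covering $D$. A Stein subspace has Stein neighbourhoods [Siu]. Moreover, a holomorphic map from a closed subspace of a Stein space to a Stein manifold extends to a neighbourhood of the subspace. To see this, embed the target in affine space, extend the coordinates, and retract onto the target.

The inclusion of $D\cap S_i$ therefore extends to an embedding $e_i$, over $\Delta$, of the germ of $\mathcal D$ along $D\cap S_i$ into $S_i\times\Delta$. By flatness, the image is a Cartier divisor.

Along $D\cap S_1\cap S_2$, consider $e_2e_1^{-1}$ on $e_1(\mathcal D)$ and the identity on $S\times0$. They agree on the scheme-theoretic intersection, so they define a map on the union. This map extends to an automorphism, over $\Delta$, of the germ of $S\times\Delta$.

With two charts there is no cocycle condition. Gluing gives a complex threefold with a submersion
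$$t:\mathcal U\to\Delta .$$
The fibre $\mathcal U_0$ is a neighbourhood of $D$ in $S$, and $\mathcal D\subset\mathcal U$ is a divisor.

By lifting equations of $C$ at the finitely many points of $C\cap D$, we extend $C\cap\mathcal U_0$ to a divisor $\mathcal G\subset\mathcal U$. On a finite open cover $\{\mathcal U_i\}$, choose equations $F_i$ and $G_i$ of $\mathcal D$ and $\mathcal G$ such that $\varphi_i=F_i/G_i$ restricts to $\varphi$ at $t=0$. Then
$$\varphi_i=\exp(t\,h_{ij})\,\varphi_j\tag{3.1}$$
for a holomorphic additive cocycle $h_{ij}$.

The local families are
$$\mathcal P_i=\{F_i=sG_i\}\subset\mathcal U_i\times\mathbb C .$$
They are flat over a neighbourhood of the origin in the $(s,t)$-plane. Over the two axes, they glue to the families $\mathcal D_t$ and $C_s$.

Each $\mathcal P_i$ is normal. Indeed, it is a hypersurface whose singular locus lies in the surface $(\mathcal D\cap\mathcal G)\times\mathbb C$. Every component of that surface contains points with $s=0$ and $t\ne0$, where $\mathcal P_i$ is nonsingular.

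### 3.2. A toric base change

Choose a projective modification $\mathcal V\to\mathcal U$, with $\mathcal V$ nonsingular, such that

- the ideals $(F_i,G_i)$ become invertible, and
- the preimage of $\mathcal U_0\cup\mathcal D\cup\mathcal G$ has simple normal crossings.

Remove the common polar divisor of the $\varphi_i$ from $\mathcal V$, and let $\mathcal V_i$ be the preimage of $\mathcal U_i$. We obtain proper bimeromorphic maps $\mathcal V_i\to\mathcal P_i$ and holomorphic maps
$$(\varphi_i,t):\mathcal V_i\to\mathbb C^2 .$$
The fibres over the origin glue to a compact subspace of $\mathcal V$ which is projective over $D$.

Each component of the normal crossing divisor gives a vector $(\operatorname{ord}\varphi_i,\operatorname{ord}t)\in\mathbb N^2$, independent of $i$. Choose a nontrivial nonsingular subdivision of the quadrant whose rays contain all these vectors. Let $T$ be the toric surface of this fan for the lattice $r\mathbb Z^2$, where $r$ will be sufficiently divisible. There is a proper, generically finite toric map $T\to\mathbb C^2$.

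The boundary of $T$ is a chain
$$\Lambda_0,\Lambda_1,\dots,\Lambda_k,\Lambda_{k+1}.$$
Here $\Lambda_0$ covers $\{s=0\}$ and $\Lambda_{k+1}$ covers $\{t=0\}$. The other components are projective lines over the origin.

Let $\mathcal W_i$ be the normalization of the closure, in $\mathcal V_i\times_{\mathbb C^2}T$, of the part lying over the torus. Write $\psi_i:\mathcal W_i\to T$ for the projection.

The one-parameter subgroup $(r,0)$ acts on $T$. It covers $(s,t)\mapsto(\lambda^rs,t)$ and fixes $\Lambda_0$ pointwise. By (3.1), acting with $\lambda=\exp(t\,h_{ij}/r)$ glues the $\mathcal W_i$ to a space $\mathcal W$, proper over $\mathcal V$.

The $\psi_i$ need not agree on overlaps. However, each boundary component $\Lambda$ is torus invariant, so the subspaces $\psi_i^{-1}(\Lambda)$ agree. On these subspaces the maps $\psi_i$ agree too: either $t$ vanishes on $\Lambda$, so $\lambda=1$, or $\Lambda=\Lambda_0$, where the action is trivial. We obtain morphisms
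$$\mathcal W_\Lambda\to\Lambda.\tag{3.2}$$
Two adjacent morphisms have the same fibre over their common torus fixed point.

**Lemma 3.1.** *For sufficiently divisible $r$, the map $\psi_i$ is a flat family of nodal curves near every point above a torus fixed point of $T$. The total space has toric singularities there.*

*Proof.* Let $x\in\mathcal W_i$ lie above the fixed point of a two-dimensional cone $\sigma$. At the image of $x$ in $\mathcal V$, there are coordinates $z_1,z_2,z_3$ in which $\varphi_i$ and $t$ are monomials times units. Let $w_1,w_2,w_3\in\mathbb N^2$ be the exponent vectors of the three coordinates.

Take an arc through $x$ which lies generically over the torus. Its vector of orders $(\operatorname{ord}s,\operatorname{ord}t)$ lies both in the interior of $\sigma$ and in the cone generated by the $w_j$. No $w_j$ lies in the interior of $\sigma$. Hence the $w_j$ generate a cone containing $\sigma$.

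In particular, the $w_j$ span $\mathbb R^2$, so the two units can be absorbed into the coordinates. Then $(\varphi_i,t)$ is the monomial map given by the homomorphism $\ell:\mathbb Z^3\to\mathbb Z^2$ with columns $w_j$. Up to translation by a torsion point of the torus, $\psi_i$ is locally the toric morphism whose source has lattice $\ell^{-1}(r\mathbb Z^2)$ and cone
$$\sigma'=\mathbb R^3_{\ge0}\cap\ell^{-1}(\sigma).$$

Choose $h:\mathbb Z^3\to\mathbb Z$ restricting to an isomorphism on $\ker\ell$. For divisible $r$, the pair $(\ell,h)$ identifies the lattice with $r\mathbb Z^2\oplus\mathbb Z$. In these coordinates,
$$\sigma'=\{(w,h): w\in\sigma,\ h_-(w)\le h\le h_+(w)\},$$
where at most one of the two inequalities is absent. The functions $h_\pm$ can break only along the rays of the $w_j$, so they are linear on $\sigma$. For divisible $r$, they are integral.

Let $T_\sigma$ be the affine chart of $\sigma$. The toric threefold is then either $\mathbb C\times T_\sigma$ or
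$$\{zz'=\chi\}\subset\mathbb C^2\times T_\sigma,$$
where $\chi$ is the monomial with exponent $h_+-h_-$. Both are flat families of nodal curves. Only finitely many $\ell$ occur, so one $r$ works for all. ∎

### 3.3. Proof of Theorem 1.3

For $1\le j\le k$, the space $\mathcal W_{\Lambda_j}$ is finite over the product of $\Lambda_j$ with a projective scheme. So (3.2) is a morphism of projective schemes. By Lemma 3.1, it is a family of nodal curves over a Zariski open set containing both fixed points.

Now let $\Lambda$ be $\Lambda_0$ or $\Lambda_{k+1}$. Over a small disc around the fixed point, $\mathcal W_\Lambda$ is proper over the pull-back of the family $\mathcal D_t$ or $C_s$. By Lemma 3.1, it is a proper family of nodal curves over a smaller disc. Let $\tau$ be a point of the punctured disc. Near the fibre over $\tau$, consider the proper bimeromorphic map
$$\rho:\mathcal W_i\to\mathcal P_i\times_{\mathbb C^2}T .$$

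The target is a family of nodal curves there. At a node it has an equation $zz'=\chi$, with $\chi$ a function on the base. Since $\mathcal P_i$ is normal, $\chi$ is not identically zero. The target thus has compound $A$ singularities, which are rational. The source has toric singularities. Therefore
$$R\rho_*\mathcal O=\mathcal O.$$

Both spaces are flat over $T$, so the same equality holds on the fibres over $\tau$. Consequently, the map from $\mathcal W_\tau$ to $\mathcal D_t$ or $C_s$ only contracts trees of rational curves. In particular, $\mathcal W_\tau$ is connected of arithmetic genus $g$, and its stabilization is $\mathcal D_t$ or $C_s$.

Connectedness and arithmetic genus are constant in families of nodal curves, so they propagate along the chain. Stabilization gives a morphism
$$\Lambda_1\cup\dots\cup\Lambda_k\to\overline M_g$$
joining $\lim_{t\to0}[\mathcal D_t]$ to $\lim_{s\to0}[C_s]$. The pencil joins the latter point to $[C]$. ∎

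## 4. The virtual class

Let $S$, $C$ and $\beta$ be as in Theorem 1.2. Since $\beta^2=g-1>0$, the class $\beta$ is nef. Write $\mathcal M=\overline{\mathcal M}_g(S,\beta)$, and let $\mathcal M\to|\beta|$ be the morphism taking a stable map to its image divisor.

### 4.1. Cones of small dimension

The pairs of divisors $0\le\Gamma\le D$ with $D\in|\beta|$ form a bounded family. We can therefore fix an embedding $S\subset\mathbb P=\mathbb P^e$ such that
$$H^1(\mathcal I_{\Gamma/D}(1))=0$$
for all such pairs. Let $N$ be the normal bundle of $S$. The Euler sequence shows that
$$H^1(T_{\mathbb P}|_\Gamma)=H^1(N|_\Gamma)=0,\qquad H^0(N|_D)\to H^0(N|_\Gamma)\ \text{ is surjective}.\tag{4.1}$$

Let $\gamma$ be one of the finitely many classes of such divisors $\Gamma\neq0$. The spaces $H^0(N|_\Gamma)$ form a vector bundle $V_\gamma$ on $|\gamma|$.

Since $H^1(\mathcal O_S)=0$, the linear system $|\gamma|$ is open and closed in $\operatorname{Hilb}(S)$. Over its first order neighbourhood in $\operatorname{Hilb}(\mathbb P)$, the equations of $S$ measure the normal displacement of the universal curve. They define a map from $V_\gamma^\vee$ to the conormal sheaf of $|\gamma|$. The map is surjective, because a family with zero displacement lies in $S$. So the normal cone of $|\gamma|$ in $\operatorname{Hilb}(\mathbb P)$ embeds in $V_\gamma$.

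Call $\gamma$ *deficient* if $v(\gamma)<0$ or $\gamma=\beta$. For deficient $\gamma$, consider the integral, locally planar curves in $\mathbb P$ which have the Hilbert polynomial of $\gamma$ and satisfy $H^1(\mathcal O(1))=0$. If $\gamma=\beta$, retain only the singular ones. Let $H_\gamma\subset\operatorname{Hilb}(\mathbb P)$ be the closure of this locus, and let
$$\mathfrak C_\gamma\subset V_\gamma$$
be the normal cone of $|\gamma|\cap H_\gamma$ in $H_\gamma$.

**Lemma 4.1.** *For deficient $\gamma$, we have $\dim\mathfrak C_\gamma<\operatorname{rk}V_\gamma$.*

*Proof.* Let $\Gamma'\subset\mathbb P$ be integral and locally planar of degree $d$ and genus $p(\gamma)$, with $H^1(\mathcal O_{\Gamma'}(1))=0$. Then $H^1(T_{\mathbb P}|_{\Gamma'})=0$, and $T_{\mathbb P}|_{\Gamma'}\to N_{\Gamma'/\mathbb P}$ has cokernel $T^1_{\Gamma'}$ of finite support. Hence $H^1(N_{\Gamma'/\mathbb P})=0$, and $H^0(N_{\Gamma'/\mathbb P})$ surjects onto $H^0(T^1_{\Gamma'})$.

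So the Hilbert scheme is nonsingular at $\Gamma'$, and the singular curves are nowhere dense there. Its dimension is
$$(e+1)d+(e-3)(1-p(\gamma)).$$
On the other hand,
$$\operatorname{rk}V_\gamma=(e+1)d+K\gamma+(e-2)(1-p(\gamma)).$$
The first number minus the second is $v(\gamma)$. The claim follows in both cases. ∎

### 4.2. An affine model

We replace $\mathcal M$ by an affine scheme which still detects 0-cycles. We write $\pi$ for the projection of any family of curves to its base.

**Lemma 4.2.** *There exist a nonsingular affine scheme $A$ of pure dimension, a prestable curve $X\to A$, a relative effective Cartier divisor $Z\subset X$, a morphism $\phi:Z\to S$, a closed subscheme $Y\subset A$, and a stable map $f:X_Y\to S$ agreeing with $\phi$ on $Z_Y$, with the following properties.*

1. *The map $f$ defines a smooth morphism $q:Y\to\mathcal M$. For every open $\mathcal M^\circ\subset\mathcal M$, pull-back by $q$ is injective on $A_0(\mathcal M^\circ)$.*
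2. *We have $R\pi_*f^*T_S(-Z)=E[-1]$ for a vector bundle $E$ on $Y$, and*
$$q^*[\mathcal M]^{\rm vir}=\{c(E)\cap s(Y,A)\}_{\dim A-\operatorname{rk}E}.$$
3. *The map $f$ does not extend, compatibly with $\phi$, over any strictly larger infinitesimal thickening of $Y$ in $A$.*

*Proof.* On the universal curve of $\mathcal M$, take a high power $\mathcal L$ of $\omega_\pi\otimes f^*\mathcal O(3)$, of relative degree $d$. In the vector bundle $(\pi_*\mathcal L)^{r+1}$, let $\mathcal B$ be the open set of tuples which span the space of sections and whose first member vanishes on no component.

If the power and then $r$ are large, the complement of $\mathcal B$ has fibrewise codimension greater than $\dim\mathcal M$. So pull-back to $\mathcal B$ is injective on every $A_0(\mathcal M^\circ)$.

Let $H\subset\operatorname{Hilb}(\mathbb P^r)$ parametrize connected nodal curves of genus $g$ and degree $d$, with $H^1(\mathcal O(1))=0$ and no component in $\{x_0=0\}$. The scheme $H$ is smooth over the stack $\mathfrak M_g$ of prestable curves. Set
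$$M=\mathcal M\times_{\mathfrak M_g}H.$$
This is a quasi-projective open subscheme of $\operatorname{Hom}_H(X,S)$, where $X$ is the universal curve.

The map $\mathcal B\to\mathcal M$ lifts to $M$, so $M\times_{\mathcal M}\mathcal B\to\mathcal B$ is smooth with a section. Hence pull-back to $M$ is also injective on every $A_0(\mathcal M^\circ)$.

Let $Z=\{x_0^l=0\}\subset X$. The scheme $H'=\operatorname{Hom}_H(Z,S)$ is quasi-projective and smooth over $H$. For large $l$, we have $H^0(f^*T_S(-Z))=0$ at every point of $M$.

The restriction map $M\to H'$ is also an immersion for large $l$. Indeed, for large $k$, the forms of bidegree $(k,k)$ on $\mathbb P^r\times\mathbb P$ vanishing on the graph of $f$ define an immersion of $M$ into the product of $H$ with a Grassmannian. For $l\gg k$, these are exactly the forms vanishing on the graph of $f|_Z$. So that immersion factors through a locally closed constant rank stratum of $H'$.

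The relative obstruction theory of $M\to H'$ is given by $R\pi_*f^*T_S(-Z)$, which is a vector bundle in degree 1. The pull-back of $[\mathcal M]^{\rm vir}$ is therefore the intersection of the normal cone $C_MH'$ with the zero section of this bundle [BF].

Choose an open subset of $H'$ in which $M$ is closed. By Jouanolou's construction [J], there is a torsor under a vector bundle over this open set with affine total space $A$. Let $Y$ be the preimage of $M$. Properties 1 and 2 follow by homotopy invariance. For property 3, an extension of $f$ over $Y'\subset A$ lifts $Y'\to H'$ to $M$, which forces $Y'\subset Y$. ∎

Let $D_Y\subset S\times Y$ be the family of image divisors. Choose generators $\nu_1,\dots,\nu_m$ of the $\mathcal O(Y)$-module $H^0(D_Y,N)$. For $y\in Y$ and $u\in\mathbb C^m$, put
$$\nu(y,u)=\sum_k u_k\nu_k(y)\in H^0(N|_{D_y}).$$
For deficient $\gamma$, define
$$B_\gamma=\{(y,u): \nu(y,u)|_\Gamma\in\mathfrak C_\gamma\text{ for some }\Gamma\in|\gamma|\text{ with }\Gamma\le D_y\}.$$

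**Lemma 4.3.** *The set $B_\gamma\subset Y\times\mathbb C^m$ is closed, and $A_*(B_\gamma)\to A_*(Y\times\mathbb C^m)$ is zero.*

*Proof.* The scheme
$$Y'=Y\times_{|\beta|}\big(|\gamma|\times|\beta-\gamma|\big)$$
is finite over $Y$. By (4.1), restriction of $\nu$ gives a surjection of vector bundles
$$Y'\times\mathbb C^m\to Y'\times_{|\gamma|}V_\gamma .$$
Let $B'$ be the preimage of $Y'\times_{|\gamma|}\mathfrak C_\gamma$. Since $B'$ is an affine bundle over that scheme, every class on $B'$ is a pull-back. By Lemmas 2.3 and 4.1, every such class vanishes in $Y'\times\mathbb C^m$.

Finally, $B_\gamma$ is the image of $B'$ under a finite map. So it is closed, and $A_*(B')\to A_*(B_\gamma)$ is surjective. ∎

### 4.3. Deforming the neighbourhoods

Let $\widehat U_0$ be the formal completion of $S\times A$ along $D_Y$. The scheme $D_Y$ is proper with one-dimensional fibres over an affine scheme. Hence $H^2$ vanishes for coherent sheaves on all its thickenings. Passing to the limit, we find
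$$H^2(\widehat U_0,T_S)=0,\qquad H^1(\widehat U_0,T_S)\to H^1(D_Y,T_S)\ \text{ is surjective}.\tag{4.2}$$

Let $\delta$ be the connecting homomorphism of $0\to T_S\to T_{\mathbb P}|_S\to N\to0$. On an affine cover of $\widehat U_0$, choose cocycles of vector fields $\theta^k_{ij}$ lifting the classes $\delta(\nu_k)$.

Let $R$ be the completion of $\mathcal O(A)[b_1,\dots,b_m]$ along $Y\times0$, and let $I\subset R$ be the ideal of $Y\times0$. The ring $R$ is regular and excellent. Reglue the completion of $S\times A\times\mathbb C^m$ along $D_Y\times0$ by the $R$-linear automorphisms
$$\exp\Big(\sum_k b_k\theta_{ij}^k+\text{terms of higher order in }b\Big).\tag{4.3}$$
By (4.2), the higher terms can be chosen successively so that the cocycle condition holds.

We obtain a formal scheme $\widehat U$, formally smooth over $R$, which restricts to $\widehat U_0$ at $b=0$. Since $Z$ is affine, $\phi$ lifts to a map $\widehat\phi$ from the $I$-adic completion of $Z_R$ to $\widehat U$.

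The next result is Kuranishi's construction, carried out along the whole of $Y$.

**Proposition 4.4.** *There exist a projective $R$-module $\widehat E$ lifting $E$ and a section $\xi\in\widehat E$, with zero ideal $J\subset I$, such that*

1. *$f$ extends to compatible maps $X_{R/(J+I^k)}\to\widehat U$ over $R$, for all $k$;*
2. *$J+(b_1,\dots,b_m)=I$.*

*Proof.* Projective modules lift along the complete ideal $I$, which gives $\widehat E$. We construct ideals $J_k\supset I^k$ and extensions of $f$ over $R/J_k$ agreeing with $\widehat\phi$, starting from $J_1=I$.

Given the extension over $R/J_k$, its local extensions over $R/IJ_k$ which agree with $\widehat\phi$ form a torsor under $f^*T_S(-Z)\otimes J_k/IJ_k$. By Lemma 4.2(2), the class of this torsor is a homomorphism
$$o_k:E^\vee\to J_k/IJ_k .$$
Lift it to $\xi_k:\widehat E^\vee\to J_k$, with image $(\xi_k)$. Then $f$ extends over $R/J_{k+1}$, where
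$$J_{k+1}=(\xi_k)+IJ_k .$$

We claim that the lifts can be chosen with
$$J_k=(\xi_k)+I^k,\qquad \xi_{k+1}\equiv\xi_k \pmod{I^{k+1}}.$$
The first equality is clear for $k=1$. Assuming it for $k$, we have $J_{k+1}=(\xi_k)+I^{k+1}$. By naturality of obstructions, any lift of $o_{k+1}$ is congruent to $\xi_k$ modulo
$$IJ_k=I(\xi_k)+I^{k+1}.$$
Since $I(\xi_k)\subset IJ_{k+1}$, we can change the lift so that it is congruent to $\xi_k$ modulo $I^{k+1}$. The first equality for $k+1$ follows.

Put $\xi=\lim\xi_k$. Then $J_k=J+I^k$, which proves statement 1.

At $b=0$, the target maps to $S$. So Lemma 4.2(3) gives $J+(b)+I^2=I$. Statement 2 follows from Nakayama's lemma. ∎

Let $\widehat Y=\operatorname{Spec}R/J$. The functions $b_k$ cut out $Y$ in $\widehat Y$, so they embed the normal cone
$$\mathfrak C=C_Y\widehat Y\subset Y\times\mathbb C^m .$$

**Corollary 4.5.** *The class $q^*[\mathcal M]^{\rm vir}$ lies in the image of*
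$$A_*(\mathfrak C)\to A_*(Y\times\mathbb C^m)\cong A_{*-m}(Y).$$

*Proof.* We use intersection theory over the regular base $\operatorname{Spec}R$, as in [F, Section 20.1]. Let $\xi^!$ and $b^!$ be the refined Gysin maps to the zero loci of $\xi$ and $b$. They commute, so
$$b^!\xi^![\operatorname{Spec}R]=\xi^![\operatorname{Spec}R/(b)]=\{c(E)\cap s(Y,A)\}_{\dim A-\operatorname{rk}E}.$$
For the last equality, note that $R/(b)$ is the completion of $\mathcal O(A)$ along $Y$, and that $\xi$ cuts out exactly $Y$ there.

The right side is $q^*[\mathcal M]^{\rm vir}$. The class $\xi^![\operatorname{Spec}R]$ lives on $\widehat Y$. On $A_*(\widehat Y)$, the map $b^!$ is specialization to $\mathfrak C$ followed by intersection with the zero section. ∎

### 4.4. Points of the cone

**Proposition 4.6.** *Let $(y,u)$ be a closed point of $\mathfrak C$. Then either $(y,u)\in B_\gamma$ for a deficient class $\gamma$, or the moduli point $\epsilon(q(y))$ has class $[C]$.*

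*Proof.* Write $D=D_y$ and $\nu=\nu(y,u)$. There are four steps.

**Step 1. An arc.** There is a morphism $\operatorname{Spec}\mathbb C[[t]]\to\widehat Y$, centred at $y$, with
$$b\equiv t^au\pmod{t^{a+1}}$$
for some $a\ge1$. If $u=0$, take the constant arc. Otherwise $(y,u)$ gives a point on the exceptional divisor of $\operatorname{Bl}_Y\widehat Y$. Choose a formal curve through that point which is not contained in the divisor, normalize it, and rescale $t$.

After extracting a root of $t$, we may assume that the components of the generic fibre of $X$ over the arc are geometrically integral.

Let $\mathcal U$ be the pull-back of $\widehat U$ to the arc. It is a regular formal threefold whose central fibre is the completion of $S$ along $D$. By (4.3), it is trivial modulo $t^a$, and its gluing cocycle in order $a$ restricts to $\delta(\nu)$ on $D$. By Proposition 4.4, the $t$-adic completion of $X_{\mathbb C[[t]]}$ maps to $\mathcal U$. This map, again denoted $f$, is proper and adic.

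**Step 2. The image divisors.** Let $X'$ be a component of $X_{\mathbb C[[t]]}$, with completion $\widehat X'$. The sheaf $f_*\mathcal O_{\widehat X'}$ is coherent. So the kernel of $\mathcal O_{\mathcal U}\to f_*\mathcal O_{\widehat X'}$ defines a closed formal subscheme $\Gamma$, flat over $\mathbb C[[t]]$.

Modulo $t$, a local equation of $D$ acts nilpotently on $f_*\mathcal O_{\widehat X'}$, which is a finite faithful $\mathcal O_\Gamma$-module. Hence the equation is nilpotent in $\mathcal O_\Gamma/(t)$. Thus $\Gamma$ is a proper $t$-adic formal scheme of relative dimension at most 1.

By Grothendieck's existence theorem, $\Gamma$ and $X'\to\Gamma$ are algebraizable. The generic fibre of $\Gamma$ is geometrically integral. If $X'$ is not contracted, $\Gamma$ is reduced of pure codimension 1 in the regular $\mathcal U$, so it is a Cartier divisor.

Let $\Gamma_1,\dots,\Gamma_k$ be the distinct divisors obtained in this way, and let $m_j$ be the total degree of $X$ over $\Gamma_j$. Their central fibres $\Gamma_{j,0}$ are effective divisors on $S$. Pushing forward the divisor of $t$ gives
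$$D=\sum m_j\Gamma_{j,0}.$$
Let $\gamma_j$ be the class of $\Gamma_{j,0}$. Computing on the generic fibres, we find
$$p(\gamma_j)\ge0,\qquad \gamma_i\gamma_j=\deg\mathcal O(\Gamma_i)|_{\Gamma_j}\ge0\quad(i\ne j).\tag{4.4}$$

**Step 3. Embedding the divisors in $\mathbb P$.** Let $\Gamma$ be one of the $\Gamma_j$, with central fibre $\Gamma_0$ of class $\gamma$. Modulo $t^a$, it is a family of divisors in $S$.

The charts of $\mathcal U$ extend this embedding locally modulo $t^{a+1}$. The local extensions differ by $t^a$ times a cocycle representing $\pm\delta(\nu|_{\Gamma_0})$. By the definition of $\delta$, this cocycle is the coboundary of local sections of $T_{\mathbb P}|_{\Gamma_0}$ lifting $\pm\nu|_{\Gamma_0}$.

After correction by these sections, the local embeddings glue. We get an embedding of $\Gamma$ in $\mathbb P$ modulo $t^{a+1}$, with normal displacement $\pm t^a\nu|_{\Gamma_0}$ from $S$. It extends to all orders, since $H^1(T_{\mathbb P}|_{\Gamma_0})=0$.

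We obtain an arc in $\operatorname{Hilb}(\mathbb P)$ which lies in $|\gamma|$ modulo $t^a$. Its generic curve is geometrically integral and locally planar, with $H^1(\mathcal O(1))=0$.

**Step 4. The two cases.** Suppose that, for one of the divisors $\Gamma$, either $v(\gamma)<0$, or $\gamma=\beta$ and the generic fibre is singular. Then the arc of Step 3 lies in $H_\gamma$. Its coefficient of $t^a$ defines the point $\pm\nu|_{\Gamma_0}$ of the normal cone $\mathfrak C_\gamma$. The sign is irrelevant for a cone, so $(y,u)\in B_\gamma$.

Otherwise, all $v(\gamma_j)\ge0$. By (4.4) and Lemma 2.2, we have $k=m_1=1$. So $\Gamma_1$ has central fibre $D$ and nonsingular generic fibre of genus $g$. One component of the generic fibre of $X$ maps birationally onto this curve, which is therefore the stabilization of that fibre. Hence $\epsilon(q(y))$ is the stable limit of $\Gamma_1$.

Consider the graph of the moduli map on the locus of nonsingular curves in $\operatorname{Hilb}(\mathbb P)$. We have shown that $(D,\epsilon(q(y)))$ lies in its closure. So the same limit is realized by a smoothing of $D$ over a holomorphic disc. By Theorem 1.3, it has class $[C]$. ∎

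### 4.5. Proof of Theorem 1.2

Consider the irreducible components of $\mathfrak C$ which lie in no $B_\gamma$. Let $\Sigma\subset\overline{\mathcal M}_g$ be the union of the closures of their images. There are only finitely many sets $B_\gamma$, and they are closed. By Proposition 4.6 and Lemma 2.1, every point of $\Sigma$ has class $[C]$.

By Lemma 4.3, cycles on the remaining components of $\mathfrak C$ vanish in $Y\times\mathbb C^m$. Corollary 4.5 then shows that $q^*[\mathcal M]^{\rm vir}$ is supported on the preimage of $\Sigma$.

Apply Lemma 4.2(1) to $\mathcal M^\circ=\mathcal M\setminus\epsilon^{-1}(\Sigma)$. The virtual class vanishes on $\mathcal M^\circ$, so it is represented by a 0-cycle on $\epsilon^{-1}(\Sigma)$. Its push-forward is therefore a multiple of $[C]$, and the multiple is its degree. ∎

## 5. Rational surfaces

### 5.1. Proof of Theorem 1.1

We use two known results about a nonsingular projective rational surface $S$.

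**(A)** *For $g\ge2$ and virtual dimension zero, the class $\epsilon_*[\overline{\mathcal M}_g(S,\beta)]^{\rm vir}$ is tautological.*

This is Steps 2 and 3 of [PS, Section 3.1]. One deforms $S$ to a toric surface over a rationally connected base and applies virtual localization [GP]. Neither step uses positivity.

**(B)** *Fix a Kähler form $\omega$ on $S$. Suppose that $\beta^2>0$, $\omega(\beta)>0$ and $v(\beta)\ge0$, and that $\beta$ has nonnegative intersection with every symplectic exceptional class. Then the Gromov–Witten invariant of genus $p(\beta)$ and class $\beta$, with $v(\beta)$ point insertions, is nonzero.*

This consequence of Taubes' work [T] and wall crossing is Fact 2.1.3 together with Lemma 2.1.5(i) of [MO]. The symplectic and algebraic invariants agree by [LT, Sie].

**Step 1. Unmarked curves.** Let $g\ge2$. Blow up $v(\beta)$ distinct nonsingular points of $C$. The strict transform is isomorphic to $C$, so we may assume $v(\beta)=0$.

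Now $\beta$ is nef with $\beta^2=g-1>0$. A symplectic exceptional class has Gromov–Witten invariant 1, so it is effective and meets $\beta$ nonnegatively. By (B), $\mathsf{GW}_\beta\ne0$. Theorem 1.2 and (A) give
$$[C]=\frac1{\mathsf{GW}_\beta}\,\epsilon_*[\overline{\mathcal M}_g(S,\beta)]^{\rm vir}\in R_0(\overline{\mathcal M}_g).$$

**Step 2. Independence of the markings.** Return to the original surface. In genus 0 all points are tautological, so assume $g\ge1$ and $1\le n\le\dim|C|$.

Let $\mathcal I\subset|C|\times S^n$ parametrize irreducible nodal members with $n$ distinct nonsingular points. It is smooth with irreducible fibres over an open subset of $|C|$, hence irreducible.

The sections of $\mathcal O_S(C)$ restrict to a space of dimension $\dim|C|\ge n$ on $C$. So $n$ general points of $C$ impose independent conditions on $|C|$. It follows that a dense open subset of $\mathcal I$ is open in a projective bundle over an open subset of $S^n$. Thus $\mathcal I$ is rational.

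By Lemma 2.1, all points of $\mathcal I$ determine the same class $z\in A_0(\overline{\mathcal M}_{g,n})$.

**Step 3. The common class is tautological.** For $g\ge2$, let $F$ be the fibre of $\overline{\mathcal M}_{g,n}\to\overline{\mathcal M}_g$ over $[C]$. For $g=1$, use the fibre over $[C,p_1]\in\overline{\mathcal M}_{1,1}$.

The base point is tautological, by Step 1 or by the rationality of $\overline{\mathcal M}_{1,1}$. So $[F]$ is tautological. Configurations of distinct nonsingular points on $C$ are dense in $F$, so every point of $F$ has class $z$.

The tautological divisor class $\kappa_1$ is ample. Hence the tautological 0-cycle $\kappa_1^{\dim F}\cap[F]$ is a positive multiple of $z$. We conclude that $z=[C,p_1,\dots,p_n]$ is tautological. ∎

### 5.2. Variations

**Excess dimension.** Let $S\subset\mathbb P^2\times\mathbb P^1$ be a general surface of bidegree $(5,1)$. It is the blow-up of the plane at the base points of a pencil of quintics. For $m\ge1$ and a nonsingular $C\in|\mathcal O_S(2,m)|$, adjunction and the restriction sequence give
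$$g=15m,\qquad -K\beta=6-10m,\qquad v(\beta)=5m+5,\qquad \dim|C|=6m+5.$$
Both the positivity and the vanishing hypothesis of [PS] fail. Theorem 1.1 applies, with $m$ more markings than the virtual dimension.

**The bound on the markings.** Theorem 1.1 is false with $\dim|C|+1$ in place of $\dim|C|$. Plane quartics have $\dim|C|=14$, and $\overline{\mathcal M}_{3,15}$ carries a holomorphic form. The existence of such a form is recorded in [PS] as an expectation of Faber, and de Preter [dP] has shown that this space is of general type. We include the short verification.

On the stack $\overline{\mathcal M}_3$, the canonical class is $13\lambda-2\delta_0-2\delta_1$, and the hyperelliptic divisor has class $[\overline{\mathcal H}]=9\lambda-\delta_0-3\delta_1$; see [HM]. Hence
$$K_{\overline{\mathcal M}_3}+5\lambda=2[\overline{\mathcal H}]+4\delta_1$$
is effective.

Let $\mathbb E$ be the Hodge bundle. The inclusion $(\det\mathbb E)^{\otimes5}\subset\mathbb E^{\otimes15}$ now gives a nonzero canonical form on the 15-fold fibre power of the universal curve. That fibre power has Gorenstein toric singularities, so the form lifts to $\overline{\mathcal M}_{3,15}$.

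By the theorem of Mumford and Roitman, recalled in [PS, Section 1.2], the group $A_0(\overline{\mathcal M}_{3,15})$ has infinite rank. So a very general plane quartic with 15 markings is not tautological.

**Negative virtual dimension.** Every nonsingular curve embeds in a rational surface, by resolving a plane model. Dropping the hypothesis $v(\beta)\ge0$ from Theorem 1.1 would therefore assert $A_0(\overline{\mathcal M}_g)=\mathbb Q$ for all $g$, which is not expected. Our argument does not decide the following intermediate case.

**Question 5.1.** Is every irreducible nonsingular curve of genus at least 2 which moves in a pencil on a rational surface tautological?

## References

[AK] D. Abramovich and K. Karu, *Weak semistable reduction in characteristic 0*, Invent. Math. 139 (2000).

[BF] K. Behrend and B. Fantechi, *The intrinsic normal cone*, Invent. Math. 128 (1997).

[CDGK] C. Ciliberto, T. Dedieu, C. Galati and A. L. Knutsen, *Nonemptiness of Severi varieties on Enriques surfaces*, arXiv:2109.10735.

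[dP] R. de Preter, *The Kodaira classification of the moduli space of pointed curves in genus 3*, arXiv:2506.23812.

[F] W. Fulton, *Intersection theory*, second edition, Springer, 1998.

[GP] T. Graber and R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999).

[GV] T. Graber and R. Vakil, *On the tautological ring of $\overline{\mathcal M}_{g,n}$*, Turkish J. Math. 25 (2001).

[HM] J. Harris and D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. 67 (1982).

[J] J.-P. Jouanolou, *Une suite exacte de Mayer–Vietoris en K-théorie algébrique*, Lecture Notes in Math. 341, Springer, 1973.

[LT] J. Li and G. Tian, *Comparison of algebraic and symplectic Gromov–Witten invariants*, Asian J. Math. 3 (1999).

[MO] D. McDuff and E. Opshtein, *Nongeneric J-holomorphic curves and singular inflation*, Algebr. Geom. Topol. 15 (2015); numbering as in arXiv:1309.6425.

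[P] J. Pardon, *Universally counting curves in Calabi–Yau threefolds*, arXiv:2308.02948.

[PS] R. Pandharipande and J. Schmitt, *Zero cycles on the moduli space of curves*, Épijournal Géom. Algébrique 4 (2020), Article 12.

[RG] M. Raynaud and L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971).

[Sie] B. Siebert, *Algebraic and symplectic Gromov–Witten invariants coincide*, Ann. Inst. Fourier 49 (1999).

[Siu] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976).

[T] C. H. Taubes, *Seiberg–Witten and Gromov invariants for symplectic 4-manifolds*, International Press, 2000.
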